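\documentclass[amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The Cauchy problem for the generalized hyperbolic Novikov-Veselov equation with arbitrary integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the real hyperbolic Novikov-Veselov equation, with zero boundary values of the auxiliary fields, for every datum in the scale-invariant space $L^1(\R^2)$. The solution is given by a series of Pfaffians of Airy integrals that converges uniformly in space and time. The problem is locally well posed for all $L^1$ data and globally for small ones, but it is ill posed in every $W^{s,p}$ with $s\ge0$, $p>1$. For an open dense set of data, the solution either blows up in finite time or converges to an explicit self-similar Airy profile. Blow-up occurs at every $L^1$ norm above an explicit constant, close to $1.23$, while a class of arbitrarily large data gives global solutions. In the last part we extend these results, except the large global class, to the equations of every odd order.
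\end{abstract}

\maketitle

\section{Introduction}

The Novikov-Veselov equation (NV) was introduced in 1984 as a two-dimensional analogue of the Korteweg-de Vries equation \cite{NV}. Its real, or hyperbolic, form had been found by Nizhnik four years earlier \cite{Niz}. The elliptic form now has a developed Cauchy theory, which includes local well-posedness in Sobolev spaces \cite{AG}, global solutions for nonnegative Schr\"odinger operators \cite{MP,NPT} and explicit singular solutions \cite{TT}. For the hyperbolic form, inverse scattering reduces the problem to linear integral equations \cite{Niz,Vu}, and iterated Moutard transformations give Pfaffian families of solutions \cite{AN}. Yurov and Yurov \cite{YY} (see also \cite{YYY}) combined the Moutard transformation with the Airy function to solve the Cauchy problem for the special data
\begin{equation}\label{YYdata}
u_0(x,y)=\frac{4C A_1(x)B_1(y)}{\big(2C+\int_0^xA_1\int_0^yB_1\big)^2}.
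\end{equation}

To our knowledge, these works leave open how long a general solution exists, in which norm it depends continuously on its datum, and how it behaves at large times. We answer these questions for arbitrary integrable data. The linear evolution of the scattering data is Nizhnik's idea, and Sec.~\ref{sec:T} derives it, with an inversion formula, in the form that we need. The main results are Theorems \ref{th:L1}--\ref{th:high}. They rest on a bound for an Airy kernel that is uniform in space and time, and on a positivity property of its Pfaffians.

\section{The Scattering Transformation}\label{sec:T}

We study real solutions of
\begin{equation}\label{NV}
u_t=V(u):=u_{xxx}+u_{yyy}+3\big((au)_x+(bu)_y\big),\qquad
a=\int_{-\infty}^y u_x\,dy',\quad b=\int_{-\infty}^x u_y\,dx'.
\end{equation}
The usual relations $a_y=u_x$, $b_x=u_y$ fix $a$ and $b$ only up to functions of $(x,t)$ and $(y,t)$, so uniqueness requires a boundary condition. We have chosen zero values at $-\infty$. (The solutions of \cite{YY} generally have nonzero boundary values, which depend on their free parameters.) The symmetry $u\mapsto\lambda^2u(\lambda x,\lambda y,\lambda^3t)$ preserves the $L^1$ norm.

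Below, $\cS$ is the Schwartz space, $Q=(-\infty,x)\times(-\infty,y)$ and $p_i=(x_i,y_i)$. Minima over $(x,y)$ are taken on the compact square $[-\infty,\infty]^2$.

\subsection{Two series}

Call $(p_1,\dots,p_k)$ \emph{descending} if $x_1<\dots<x_k$ and $y_1>\dots>y_k$. Put $q_1=u$, and let $q_k(x,y)$ be the integral of $u(p_1)\cdots u(p_k)$ over the descending tuples with $x_k=x$ and $y_1=y$. The scattering kernel of $u$ is
\begin{equation}\label{T}
\cT u=\sum_{k\ge1}q_k,\qquad \|q_k\|_1\le \frac{\|u\|_1^k}{k!}.
\end{equation}
In the other direction, let $\epsilon(\mathbf x)=\prod_{i<j}\sgn(x_j-x_i)$, and for $q\in L^1$ put
\begin{equation}\label{tau}
\tau[q](x,y)=\sum_{k\ge0}\frac1{2^k}\int\limits_{\substack{x_1<\dots<x_k<x\\ y_1<\dots<y_k<y}}\det[q(x_i,y_j)]
=\sum_{k\ge0}\frac1{2^kk!}\int_{Q^k}\epsilon(\mathbf x)\epsilon(\mathbf y)\prod_i q(p_i)\,dp_i ,
\end{equation}
where the term $k=0$ is $1$. The mixed derivative of the $k$-th term has $L^1$ norm at most $\|q\|_1^k/(2^kk!)$. Also $\tau=1+\int_Q\tau_{xy}$, and so $\|\tau_x\tau_y\|_1\le\|\tau_{xy}\|_1^2$. Hence
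\[
\cR q=2\partial_x\partial_y\ln\tau[q]=2\Big(\frac{\tau_{xy}}\tau-\frac{\tau_x\tau_y}{\tau^2}\Big)
\]
is a real-analytic map from the open set $\cU=\{q\in L^1:\min\tau[q]>0\}$ to $L^1$. By \eqref{T}, the map $\cT$ is entire on $L^1$.

Both maps preserve $\cS$. Suppose that the derivatives of the argument up to order $j$ are bounded by $M\langle x\rangle^{-l}\langle y\rangle^{-l}$, with $l\ge2$. A derivative of $q_k$, or of the $k$-th term of $\tau_{xy}$, either falls on a factor or freezes an outermost integration variable. After $j$ derivatives, at least $k-1-j$ ordered integrations remain in each direction. For $k>j$ the result is therefore bounded by
\[
C_j(CM)^k\,k!\,\big((k-1-j)!\big)^{-2}\langle x\rangle^{-l}\langle y\rangle^{-l},
\]
which is summable. Thus $\cT u$ and $\tau_{xy}$ lie in $\cS$, and so does $\tau_x\tau_y$. The multilinear version of this bound shows that $\cT$ and $\cR$ send $C^1$ curves in $\cS$ (in $\cS\cap\cU$ for $\cR$) to $C^1$ curves in $\cS$.

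\subsection{Inversion}

We claim that for every $u\in L^1$
\begin{equation}\label{inv}
\tau[\cT u](x,y)=\exp\Big(\frac12\int_Qu\Big).
\end{equation}
Since $\cT(u1_Q)=(\cT u)1_Q$, we may take $x=y=+\infty$. Substituting \eqref{T} into \eqref{tau} gives an absolutely convergent series $\sum_N\frac1{N!}\int\Pi_N\prod u(p_i)\,dp_i$ with bounded symmetric kernels $\Pi_N$. Both series make sense for finite measures, and $\Pi_N(p_1,\dots,p_N)$ is the coefficient of $c_1\cdots c_N$ in $\tau[\cT\nu]$, where $\nu=\sum c_i\delta_{p_i}$. It suffices to show that $\Pi_N=2^{-N}$ when the $x_i$ are distinct and the $y_i$ are distinct.

For an antisymmetric $k\times k$ matrix $X$ and a vector $v$, let $\Pf(X,v)$ denote $\Pf X$ if $k$ is even, and the Pfaffian of $X$ bordered by the last column $v$ if $k$ is odd. By de Bruijn's identity \cite{dB},
\begin{equation}\label{dB}
\epsilon(\mathbf x)=\Pf\big([\sgn(x_j-x_i)],\mathbf 1\big).
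\end{equation}
It follows that $\epsilon(\mathbf x)\epsilon(\mathbf y)=\Pf[L(p_i,p_j)]$, where
\[
L(p,p')=\begin{pmatrix}\sgn(x'-x)&1\\-1&-\sgn(y'-y)\end{pmatrix}.
\]
Indeed, the block that couples the first and second indices has rank one, so the matchings that use more than one of its entries cancel. Thus \eqref{tau} is the Fredholm Pfaffian $\Pf(J+\frac12L)$ with respect to the measure $q$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its square is $\det(I+\frac12LJ^{-1})$ \cite{Rains}. After conjugation by $\operatorname{diag}(1,-1)$, the kernel $LJ^{-1}$ becomes $\left(\begin{smallmatrix}1&\sgn(x'-x)\\ \sgn(y'-y)&1\end{smallmatrix}\right)$.

Let $G$ and $S$ be the indicator matrices of the relations $\{x_j>x_i,\ y_j>y_i\}$ and $\{x_j>x_i,\ y_j<y_i\}$. Both are strictly triangular when the points are ordered by abscissa. With $C=\operatorname{diag}(c_i)$, the measure $\cT\nu$ has mass $R_{ij}$ at $(x_j,y_i)$, where $R=C(I-SC)^{-1}$. The matrices with entries $1$, $\sgn(x_j-x_i)$ and $\sgn(y_j-y_i)$ are, respectively,
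\[
E=I+G+G^T+S+S^T,\qquad X=G-G^T+S-S^T,\qquad Y=G-G^T-S+S^T.
\]
The operator above takes values in pairs $(v_1(x),v_2(y))$, so its determinant can be computed on such pairs:
\[
\tau[\cT\nu]^2=\det\left[I+\frac12\begin{pmatrix}E&X\\Y&E\end{pmatrix}\begin{pmatrix}R&0\\0&R^T\end{pmatrix}\right]
=\det\left[I+\frac12\begin{pmatrix}E-2S&X\\Y&E-2S^T\end{pmatrix}\begin{pmatrix}C&0\\0&C\end{pmatrix}\right].
\]
In the second step we multiplied on the right by $\operatorname{diag}(I-SC,I-S^TC)$, whose determinant is $1$. The matrix containing $E-2S$ preserves the subspace $v_1=v_2$. It acts there as $I+2G$, and on the quotient as $I+2G^T$. So the determinant is $\prod(1+c_i/2)^2$. Hence $\tau[\cT\nu]=\prod(1+c_i/2)$, which proves \eqref{inv}.

By \eqref{inv}, $\cT$ maps $L^1$ into $\cU$ and $\cR\cT=\mathrm{id}$. The differential of $\cT$ at $0$ is the identity, so $\cT\cR=\mathrm{id}$ near $0$. The set $\cU$ is connected, because the path $s\mapsto q1_{x<s}$ joins $0$ to $q$ inside $\cU$. By analyticity, $\cT\cR=\mathrm{id}$ on all of $\cU$. Thus $\cT:L^1\to\cU$ is an analytic diffeomorphism with inverse $\cR$.

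For a kernel of rank one, $q=2A'(x)B'(y)$ with $A(-\infty)=B(-\infty)=0$, the series \eqref{tau} stops at $\tau=1+AB$. The data \eqref{YYdata} are of this kind whenever $A_1,B_1\in L^1$ and $D=2C+\int_0^xA_1\int_0^yB_1$ has no zero on the closed square. Indeed, the right side of \eqref{inv} is then $D(x,y)D(-\infty,-\infty)/(D(x,-\infty)D(-\infty,y))$, which has the form $1+A(x)B(y)$.

\subsection{Time evolution}

Let $u\in\cS$ and $q=\cT u$. A direct computation gives the Lax relation: if $\Psi_{xy}+u\Psi=0$, then
\begin{equation}\label{Lax}
\chi=\Psi_{xxx}+\Psi_{yyy}+3(a\Psi_x+b\Psi_y)\qquad\text{satisfies}\qquad \chi_{xy}+u\chi=-V(u)\Psi .
\end{equation}
For $g\in C_c^\infty(\R)$, let $\Psi_g$ be the unique bounded solution of the Volterra equation
\[
\Psi_g=g(y)+\int_{-\infty}^x\int_y^\infty u\Psi_g .
\]
All its derivatives are bounded, and $(\Psi_g)_{xy}+u\Psi_g=0$. The Neumann series shows that $f_g(x)=\Psi_g(x,-\infty)$ satisfies $f_g'=\int q(x,y)g(y)\,dy$.

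Form $\chi$ from $\Psi_g$. It tends to $g'''(y)$ as $x\to-\infty$, to $0$ as $y\to+\infty$, and to $f_g'''(x)$ as $y\to-\infty$. The first and third limits use the boundary conditions in \eqref{NV}. By \eqref{Lax} and the first two limits, $\dot\Psi=\chi-\Psi_{g'''}$ solves
\[
\dot\Psi=\int_{-\infty}^x\int_y^\infty\big(u\dot\Psi+V(u)\Psi_g\big).
\]
So $\dot\Psi$ is the derivative of $\Psi_g$ with respect to $u$ in the direction $V(u)$. The corresponding derivative of $f_g$ is $f_g'''-f_{g'''}$. Differentiating in $x$ and integrating by parts in $y$, we obtain
\begin{equation}\label{lin}
d\cT_u\big(V(u)\big)=q_{xxx}+q_{yyy}.
\end{equation}

Now let $u_0\in\cS$ and $q_0=\cT u_0$, and set
\[
q(t)=e^{t(\partial_x^3+\partial_y^3)}q_0,\qquad \tau(x,y,t)=\tau[q(t)](x,y).
\]
Let $(T_-,T_+)$ be the largest interval around $0$ on which $\min\tau>0$. On this interval $u(t)=\cR q(t)$ satisfies $\cT u=q$, and hence $u_t=d\cR_q\,d\cT_uV(u)=V(u)$. Conversely, if $u\in C^1(I;\cS)$ is any solution with datum $u_0$, then \eqref{lin} gives $\cT u(t)=q(t)\in\cU$ for $t\in I$. Finally, if $T_+<\infty$, then $\min\tau\le C(T_+-t)$, because $\tau_t$ is bounded on $[0,T_+]$. Together with \eqref{inv}, this proves the following.

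\begin{theorem}\label{th:S}
For every $u_0\in\cS$, equation \eqref{NV} has a unique maximal solution in $C^1((T_-,T_+);\cS)$, namely $u=2\partial_x\partial_y\ln\tau$. If $T_+<\infty$, then $\|u(t)\|_1\ge2\ln\frac1{T_+-t}-C$.
\end{theorem}

\section{The Cauchy problem for the Novikov-Veselov equation}\label{sec:C}

The Airy flow does not preserve $L^1$, so the estimates above say nothing about rough data or large times. To reach these, we move the flow from $q$ onto the kernels $\epsilon$.

\subsection{The Airy form of the solution}

Normalize the Airy function by $\int\Ai=1$, and define
\[
\alpha(z)=\int_z^\infty\Ai,\qquad
\omega(z_1,z_2)=\int_0^\infty\big[\alpha(z_1+s)\Ai(z_2+s)-\Ai(z_1+s)\alpha(z_2+s)\big]ds .
\]
The group $e^{t\partial_x^3}$ is convolution with $|\theta|^{-1}\Ai(-x/\theta)$, where $\theta=(3t)^{1/3}$ is the real root. Put $z_i=(x_i-x)/\theta$. For $\theta>0$, the transposed group acts on the variables $x_1,x_2$ by
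\[
1_{x_1<x}\mapsto\alpha(z_1),\qquad \sgn(x_2-x_1)1_{x_1<x}1_{x_2<x}\mapsto\omega(z_1,z_2).
\]
These integrals converge absolutely, since $\Ai$ decays rapidly at $+\infty$. For $\theta<0$ we use the identity
\[
\sgn(x_2-x_1)1_{x_1<x}1_{x_2<x}=\sgn(x_2-x_1)\big(1-1_{x_1>x}1_{x_2>x}\big)+1_{x_1>x}-1_{x_2>x},
\]
and the fact that $\partial_1^3+\partial_2^3$ annihilates $\sgn(x_2-x_1)$. In this case $\alpha$ and $\omega$ are replaced by
\begin{equation}\label{back}
1-\alpha(z_1)\qquad\text{and}\qquad \omega(z_1,z_2)+\alpha(z_1)-\alpha(z_2)-\sgn(z_2-z_1).
\end{equation}

Let $P_k(\mathbf z)=\Pf([\omega(z_i,z_j)],[\alpha(z_i)])$, with the replacement \eqref{back} if $\theta<0$. Each variable occurs exactly once in each term of the Pfaffian \eqref{dB}. So for $q_0\in\cS$ and $t\neq0$,
\begin{equation}\label{main}
\tau(x,y,t)=\sum_{k\ge0}\frac1{2^kk!}\int_{\R^{2k}}P_k\Big(\frac{\mathbf x-x}\theta\Big)P_k\Big(\frac{\mathbf y-y}\theta\Big)\prod_iq_0(p_i)\,dp_i .
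\end{equation}
Since $P_k$ is antisymmetric, we may also write
\begin{equation}\label{minors}
\tau(x,y,t)=\sum_{k\ge0}\frac1{2^k}\int\limits_{\substack{x_1<\dots<x_k\\ y_1<\dots<y_k}}P_k\Big(\frac{\mathbf x-x}\theta\Big)P_k\Big(\frac{\mathbf y-y}\theta\Big)\det[q_0(x_i,y_j)].
\end{equation}

\subsection{A uniform bound}

We show that $\omega$ is bounded on $\R^2$. Introduce the Airy kernel
\[
K(z,z')=\int_0^\infty\Ai(z+s)\Ai(z'+s)\,ds=\frac{\Ai(z)\Ai'(z')-\Ai'(z)\Ai(z')}{z-z'} .
\]
Integration by parts, together with $\omega(z,z)=0$, gives
\begin{equation}\label{omK}
\omega(z_1,z_2)=2\int_{z_1}^\infty K(z,z_2)\,dz-\alpha(z_1)\alpha(z_2)
=2\int_{z_1}^{z_2}K(z,z_2)\,dz+\alpha(z_2)\big(\alpha(z_2)-\alpha(z_1)\big).
\end{equation}
Put $\Ai^{(-1)}=1-\alpha$ and $\rho(z)=(1+\max(-z,0))^{1/2}$. The classical asymptotics give $|\Ai^{(j)}|\le C\rho^{j-1/2}$ for $j=-1,0,1$, and hence $K(z,z)\le C\rho(z)$.

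By antisymmetry we may take $z_1<z_2$. Write $\rho=\rho(z_2)$, and split the last integral in \eqref{omK} at $z_2-z=1/\rho$. On the part near $z_2$, the Cauchy--Schwarz inequality gives $|K|\le C\rho$, so this part is bounded. On the far part, the second mean value theorem gives, for $j=0,1$,
\[
\Big|\Ai^{(1-j)}(z_2)\int\frac{\Ai^{(j)}(z)}{z_2-z}\,dz\Big|\le C\rho^{1/2-j}\cdot2\rho\sup_{z\le z_2}|\Ai^{(j-1)}(z)|\le C .
\]
Thus $\omega$ is bounded.

Moreover, $(\partial_1+\partial_2)\omega=\Ai(z_1)\alpha(z_2)-\alpha(z_1)\Ai(z_2)$. Hadamard's inequality now yields, for both signs of $\theta$,
\begin{equation}\label{Had}
|P_k(\mathbf z)|\le(Ck)^{k/4},\qquad \Big|\frac{d}{ds}P_k(\mathbf z+s)\Big|_{s=0}\le(Ck)^{k/4}\sum_i|\Ai(z_i)| .
\end{equation}
Set $\tilde\tau(X,Y,t)=\tau(\theta X,\theta Y,t)$. By \eqref{Had}, the $k$-th terms of $\tilde\tau$, $\tilde\tau_X$, $\tilde\tau_Y$ and $\tilde\tau_{XY}$ are $k$-linear forms on $L^1$ of norm at most $(Ck)^{k/2}/k!$. These four quantities are therefore entire functions of $q_0\in L^1$, and they are \emph{Lipschitz on balls, uniformly in $X$, $Y$ and $t$}.

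\subsection{Integrable data}

We can now state the procedure for an arbitrary $u_0\in L^1$.
\begin{enumerate}
\item Compute $q_0=\cT u_0$ from \eqref{T}.
\item Compute $\tau$ from \eqref{main} for $t\neq0$, and put $\tau=\tau[q_0]$ at $t=0$.
\item Find the largest interval $(T_-,T_+)$ around $0$ on which $\min\tau>0$.
\item On that interval, put $w=2\ln\tau$ and $u=w_{xy}$.
\end{enumerate}
The function $\tau$ is a uniform limit of the corresponding functions for Schwartz data. So it is continuous on $[-\infty,\infty]^2\times\R$. By \eqref{inv} it is at least $e^{-\|u_0\|_1/2}$ at $t=0$, so the interval in step 3 is nonempty. We also have
\begin{equation}\label{uself}
\theta^2u(\theta X,\theta Y,t)=2\Big(\frac{\tilde\tau_{XY}}{\tilde\tau}-\frac{\tilde\tau_X\tilde\tau_Y}{\tilde\tau^2}\Big).
\end{equation}
For small data, $\tilde\tau-1$ and the three derivatives in \eqref{uself} are $O(\|u_0\|_1)$ for all times. The uniform Lipschitz bounds now give the following result.

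\begin{theorem}\label{th:L1}
Let $u_0\in L^1(\R^2)$, and let $I\ni0$ be a compact subinterval of $(T_-,T_+)$. Every $\hat u_0$ sufficiently close to $u_0$ in $L^1$ has a solution $\hat u=\hat w_{xy}$ on $I$, and
\[
\|w(t)-\hat w(t)\|_\infty+|t|^{2/3}\|u(t)-\hat u(t)\|_\infty\le C\|u_0-\hat u_0\|_1,\qquad t\in I\setminus\{0\}.
\]
The potential $w$ is continuous in $t$ in the uniform norm, with $w(0)=\int_Qu_0$. If $T_+<\infty$, then $\min w(t)\to-\infty$ as $t\uparrow T_+$. There is an absolute $\varepsilon_0>0$ such that $\|u_0\|_1\le\varepsilon_0$ implies $T_\pm=\pm\infty$ and
\[
\|u(t)\|_\infty\le C|t|^{-2/3}\|u_0\|_1 .
\]
\end{theorem}

Thus the solution map of Theorem~\ref{th:S} has a unique continuous extension to $L^1$. This is the sense in which $u$ solves \eqref{NV} for rough data.

\subsection{Sobolev data}

No such theory exists when $p>1$. Take $f\in\cS(\R)$ with $\max f=3$. For large $t_1$, dispersion gives $\|e^{-t_1\partial^3}f\|_\infty<1$. Approximating this function, we find $A_0\in C_c^\infty$ with $|A_0|\le1$ whose Airy evolution satisfies $\max_xA(x,t_1)>2$. Choose $B_0\in C_c^\infty$ with $\max|B_0|=B_0(0)=2/3$, and let $B$ be its Airy evolution. For $\lambda\ge1\ge\eta>0$, the rank-one function
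\[
\tau=1-A(\lambda x,\lambda^3t)\,B(\eta y,\eta^3t)
\]
defines a solution with datum $u_0=\lambda\eta\,v(\lambda x,\eta y)$, where $v=-2A_0'B_0'/(1-A_0B_0)^2\in C_c^\infty$. For integer $s\ge0$,
\[
\|u_0\|_{W^{s,p}}\le C\lambda^{s+1-1/p}\eta^{1-1/p}.
\]
If $\eta/\lambda$ is small, then $\tau$ takes a negative value at time $t_1/\lambda^3$. We first choose $\lambda$ large and then $\eta$ small.

Since $A$ and $B$ decay, $\tau$ vanishes at time $T_+$ at a finite point $(x_0,y_0)$. For large $l$, we have $|\tau-1|\le1/2$ whenever $0\le t\le T_+$ and $\min(x,y)\le-l$. So the integral of $u$ over $[-l,x_0]\times[-l,y_0]$ equals $2\ln\tau(x_0,y_0,t)+O(1)$. This proves the next theorem.

\begin{theorem}\label{th:ill}
Let $s\ge0$, $1<p\le\infty$ and $\delta>0$. There is $u_0\in C_c^\infty(\R^2)$ with $\|u_0\|_{W^{s,p}}<\delta$ and $T_+<\delta$, such that the integral of $u(t)$ over a fixed bounded rectangle tends to $-\infty$ as $t\uparrow T_+$. In particular, $\|u(t)\|_{W^{s,p}}\to\infty$.
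\end{theorem}

\section{Decay and blow-up}\label{sec:D}

In this section $t\ge0$. Define
\[
\mu(u_0)=\inf_{t\ge0}\min_{x,y}\tau,\qquad \gamma(u_0)=\int_{\R^2}\cT u_0,\qquad \kappa=\max\alpha\approx1.274 .
\]
The uniform Lipschitz bound makes $\mu$ continuous on $L^1$. So the sets $\mathcal D=\{\mu>0\}$ and $\mathcal B=\{\mu<0\}$ are open. Clearly $T_+=\infty$ on $\mathcal D$ and $T_+<\infty$ on $\mathcal B$.

\subsection{The borderline set}

We show that every datum with $\mu=0$ lies in the closure of $\mathcal B$. Suppose not. Then, in terms of $q$, we have $\mu(q_0)=0$ and $\mu\ge0$ on an open ball $O$ of radius $r$ centered at $q_0$.

Choose points $(x_j,y_j,t_j)$ at which $\tau\to0$, and regard the values of $\tau$ at these points as functionals $F_j$ of the initial kernel. They are entire and uniformly Lipschitz on balls of the separable space $L^1(\R^2;\mathbb C)$. So a subsequence converges pointwise to a continuous functional $F$, which is entire on complex lines. It satisfies $F(0)=1$, $F(q_0)=0$ and $F\ge0$ on $O$.

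A determinant is affine along any direction of rank one. By \eqref{minors} and \eqref{tau}, $F$ is therefore affine along every direction $h=h_1(x)h_2(y)$. If $F(q)=0$ and $q\pm h\in O$, then $F(q+h)+F(q-h)=0$, so both terms vanish.

A step function of norm less than $r$ is a finite sum of multiples of indicators of disjoint rectangles. These have rank one, and their norms add up to less than $r$. Adding them to $q_0$ one at a time, we find that $F$ vanishes on a dense subset of $O$, and hence on $O$. The entire function $s\mapsto F(sq_0)$ then vanishes identically, which contradicts $F(0)=1$.

Thus $\{\mu=0\}$ is the boundary of the open set $\mathcal B$, and it is nowhere dense.

\subsection{Large times}

As $\theta\to\infty$, the arguments $x_i/\theta-X$ in \eqref{main} all tend to $-X$. For $k\ge2$, the function $P_k$ and its derivative in \eqref{Had} vanish on the diagonal. By dominated convergence, for every $u_0\in L^1$,
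\begin{equation}\label{limit}
\tilde\tau(X,Y,t)\longrightarrow1+\frac\gamma2\,\alpha(-X)\alpha(-Y).
\end{equation}
The convergence is locally uniform and holds also for the $X$, $Y$ and $XY$ derivatives. Moreover, \eqref{Had} gives
\[
|\tilde\tau_X|+|\tilde\tau_{XY}|\le C\int|\Ai(x'/\theta-X)|\,|q_0(x',y')|\,dx'dy' .
\]
This tends to $0$ as $|X|\to\infty$, uniformly in $Y$ and in $\theta\ge1$. The same holds with $X$ and $Y$ exchanged. On $\mathcal D$ the denominators in \eqref{uself} are bounded below, so \eqref{uself} converges uniformly on the whole plane.

If $\gamma<-2/\kappa^2$, the limit \eqref{limit} takes a negative value, so $u_0\in\mathcal B$. Such data exist at every norm $\ell>2/\kappa^2$. Take $0\le\varphi\in C_c^\infty$ with integral $1$, and put
\[
u_0=-\ell\,\delta^{-1}\varphi(x)\,\varphi\big((y-x)/\delta\big).
\]
A descending pair in the support has $|x_1-x_2|=O(\delta)$. Hence $\|q_2\|_1=O(\delta)$ and $\|q_k\|_1\le\|q_2\|_1\ell^{k-2}/(k-2)!$. So $\gamma\to-\ell$ as $\delta\to0$.

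\subsection{Positivity}

We claim that
\begin{equation}\label{pos}
P_k(z_1,\dots,z_k)\ge0\qquad\text{for }z_1<\dots<z_k .
\end{equation}
This reflects the relation between Pfaffians and averages of characteristic polynomials in the symplectic ensemble \cite{BS}. We prove it from the following known limit.

Let $W_N$ consist of the real functions $p(s)e^{-s^2/2}$ with $p$ a polynomial of degree less than $2N$, and let $\phi_j$ be a basis. Put $\Omega(f,g)=\int fg'$. The antisymmetric matrix $[\Omega(\phi_j,\phi_l)]$ is invertible. Denote its inverse by $[m_{jl}]$, and set $\omega_N(s,s')=\sum\phi_j(s)m_{jl}\phi_l(s')$. After an increasing affine change of variable depending on $N$, the kernel $\omega_N$ converges pointwise to a nonzero constant multiple of $\omega$. This is Theorem 1.1 of \cite{DG} for the $21$ entry with $\beta=4$, combined with the first formula in \eqref{omK}.

Let $k\le2N$ be even, and let $s_1,\dots,s_k$ be distinct. Suppose that $[\omega_N(s_i,s_j)]$ has a nonzero null vector $(\lambda_j)$, and put $f=\sum\lambda_j\omega_N(\cdot,s_j)\in W_N$. Then $\Omega(g,f)=\sum\lambda_jg(s_j)$ for all $g\in W_N$. So $f\ne0$, $f$ vanishes at every $s_i$, and $\Omega(g,f)=0$ for each $g\in W_N$ that vanishes at every $s_i$.

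Write $f=p(s)e^{-s^2/2}\prod(s-s_i)$. If $p$ has a real root $r$, take $g=f/(s-r)$, which gives $\Omega(g,f)=\frac12\int g^2\neq0$. Otherwise $p$ has even degree, at most $2N-k-2$. Then $g=sf$ lies in $W_N$, and $\Omega(g,f)=-\frac12\int f^2\neq0$. Both cases are contradictory. So $\Pf[\omega_N(s_i,s_j)]$ has constant sign for $s_1<\dots<s_k$. Passing to the limit, we see that for even $k$ the function $P_k$ cannot take both signs on ordered points.

As $z'\to+\infty$, the probability density $\Ai(z'+s)/\alpha(z')$ on $s>0$ concentrates at $0$. Since
\[
\omega(z,z')=2\int_0^\infty\alpha(z+s)\Ai(z'+s)\,ds-\alpha(z)\alpha(z'),
\]
we get $\omega(z,z')/\alpha(z')\to\alpha(z)$. Therefore
\[
P_k(z_1,\dots,z_k)/\alpha(z_k)\longrightarrow P_{k-1}(z_1,\dots,z_{k-1})\qquad\text{as }z_k\to+\infty .
\]
For even $k$ this is immediate. For odd $k$ it follows after subtracting the $k$-th row and column of the limiting matrix from the border. By induction from $P_0=1$, each $P_k$ is positive at some ordered point. This proves \eqref{pos} for even $k$, and the same limit then proves it for odd $k$.

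Call $q_0$ \emph{totally nonnegative} if $\det[q_0(x_i,y_j)]\ge0$ for almost all increasing tuples, of every length. For such $q_0\in L^1$, formulas \eqref{tau}, \eqref{minors} and \eqref{pos} give $\tau\ge1$ for all $t\ge0$. Also, by \eqref{inv}, the datum $u_0=\cR q_0$ has $\int u_0\ge2\ln(1+\|q_0\|_1/2)$. An example of infinite rank is $q_0=\lambda e^{-x^2+xy-y^2}$, with any $\lambda>0$, since $e^{xy}$ is totally positive.

We collect the results of this section.

\begin{theorem}\label{th:dich}
The sets $\mathcal D$ and $\mathcal B$ are open in $L^1(\R^2)$, and their union is dense. Its complement is $\partial\mathcal B$.
\begin{enumerate}
\item[(a)] If $u_0\in\mathcal B$, the solution blows up in finite time. If $u_0\in\mathcal D$, it exists for all $t>0$, and with $\theta=(3t)^{1/3}$,
\[
\lim_{t\to\infty}\ \sup_{X,Y}\left|\theta^2u(\theta X,\theta Y,t)-\frac{\gamma\Ai(-X)\Ai(-Y)}{\big(1+\frac\gamma2\alpha(-X)\alpha(-Y)\big)^2}\right|=0 .
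\]
\item[(b)] $\mathcal B$ contains every datum with $\gamma<-2/\kappa^2$. In particular, it contains nonpositive $C_c^\infty$ data of every $L^1$ norm greater than $2/\kappa^2\approx1.23$.
\item[(c)] $\mathcal D$ contains a ball around $0$.
\item[(d)] $\mathcal D$ contains $\cR q_0$ for every totally nonnegative $q_0\in L^1$, and hence contains open sets of data with arbitrarily large $\int u_0$.
\end{enumerate}
\end{theorem}

The largest ball around $0$ on which $T_+=\infty$ thus has radius between $\varepsilon_0$ and $2/\kappa^2$. We have not determined this radius.

For the data \eqref{YYdata} of one sign, the threshold can be found exactly. Here $\tau=1+cAB$ with $c>-1$, where $A(\cdot,0)$ and $B(\cdot,0)$ increase from $0$ to $1$, and $\int u_0=2\ln(1+c)$. For $t>0$, the function $A$ is an average of translates of $\alpha(-x/\theta)$ against a probability density. The analytic function $\alpha\ge0$ equals $\kappa$ only at isolated points, so $0\le A<\kappa$ on $[-\infty,\infty]$. On the other hand, $\max A\to\kappa$ as $t\to\infty$. The same holds for $B$. Therefore
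\[
T_+=\infty\quad\Longleftrightarrow\quad\int u_0\ge2\ln(1-\kappa^{-2})\approx-1.91 .
\]
The case of equality gives global solutions on $\partial\mathcal B$.

\section{Generalization to the higher order equations}

The hierarchy of \cite{NV} has one equation of each odd order $n=2m+1\ge3$. We first construct it with our boundary conditions. Write $\partial=\partial_x$, and let $H=\sum_{j=0}^m\partial^jc_j\partial^j$ with $c_m=1$. If $\Psi_{xy}+u\Psi=0$, then
\[
(\partial_x\partial_y+u)H\Psi_x=\Lambda\Psi,\qquad \Lambda=\partial H_y\partial+uH\partial-\partial Hu,
\]
where $H_y$ is obtained by differentiating the coefficients. The operator $\Lambda$ is formally symmetric and has order at most $2m$. So it can be written as $\sum_{j=0}^m\partial^je_j\partial^j$.

The coefficient $e_{j+1}$ equals $\partial_yc_j$ plus terms that are bilinear in $u$ and in the $c_l$ with $l>j$, and in their $x$-derivatives. We solve $e_m=\dots=e_1=0$ in turn, integrating in $y$ from $-\infty$. For $u\in\cS$, the resulting $c_j$ with $j<m$ have bounded derivatives, and they vanish with their derivatives as $y\to-\infty$. What remains is $e_0=\Lambda1=-(Hu)_x$.

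Define $\tilde H$ by exchanging $x$ and $y$. The equation of order $n$ is
\begin{equation}\label{NVn}
u_t=(Hu)_x+(\tilde Hu)_y .
\end{equation}
For $m=1$ we have $H=\partial^2+3a$, and we recover \eqref{NV}. The Lax relation \eqref{Lax} holds with $\chi=H\Psi_x+\tilde H\Psi_y$, and the three limits of $\chi$ are now $g^{(n)}$, $0$ and $f_g^{(n)}$. The argument of Sec.~\ref{sec:T} therefore gives $q_t=(\partial_x^n+\partial_y^n)q$, with the same maps $\cT$ and $\cR$.

As in \cite{YY}, we replace the Airy function by its higher-order analogue:
\[
\Ai_n(z)=\frac1{2\pi}\int_{\R}e^{i(\xi^n/n+z\xi)}d\xi,\qquad \Ai_n^{(2m)}=(-1)^{m+1}z\Ai_n,\qquad \theta^n=(-1)^{m+1}nt .
\]
This function decays rapidly at $+\infty$. Define $\alpha$, $\omega$ and the integral $K$ from it as before. Formulas \eqref{back}--\eqref{omK} are unchanged, so only the boundedness of $\omega$ needs a new proof.

Put $\rho(z)=(1+\max(-z,0))^{1/(2m)}$. Stationary phase gives $|\Ai_n^{(j)}|\le C\rho^{j+1/2-m}$ for $-1\le j\le2m-1$. So again $K(z,z)\le C\rho(z)$, and with $\rho=\rho(z_2)$ the part $z_2-z\le1/\rho$ of the last integral in \eqref{omK} is bounded. The differential equation for $\Ai_n$ gives
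\[
(z-z_2)K(z,z_2)=\pm\sum_{j=0}^{2m-1}(-1)^j\Ai_n^{(j)}(z)\Ai_n^{(2m-1-j)}(z_2).
\]
For $r\ge0$ we have $\rho\le\rho(z_2-r)\le\rho\,(1+r)^{1/(2m)}$. Hence
\[
|\Ai_n^{(j-1)}(z_2-r)|\le C\rho^{j-1/2-m}(1+r)^{1/2},\qquad 0\le j\le2m-1 .
\]
One integration by parts now bounds the integral of $\Ai_n^{(j)}(z_2-r)/r$ over any subinterval of $r\ge1/\rho$ by $C\rho^{j+1/2-m}$. The other factor in the $j$-th term is at most $C\rho^{m-j-1/2}$. So $\omega$ is bounded, and \eqref{Had} holds.

Apart from the positivity \eqref{pos} and its consequences, Secs.~\ref{sec:C} and \ref{sec:D} used only these formulas and bounds, and the fact that $\Ai$ is bounded and vanishes at $\pm\infty$. The function $\Ai_n$ has these properties too.

\begin{theorem}\label{th:high}
For every odd $n\ge3$, Theorems \ref{th:S}, \ref{th:L1} and \ref{th:ill} hold for equation \eqref{NVn}, with $|t|^{\pm2/n}$ in place of $|t|^{\pm2/3}$. Theorem \ref{th:dich}, except part (d), holds in the time direction $(-1)^{m+1}t>0$, with $\theta^n=(-1)^{m+1}nt$, with $\Ai_n$ in place of $\Ai$, and with $\kappa=\sup_z|\int_z^\infty\Ai_n|$.
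\end{theorem}

\end{document}
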